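# Large subsurface projections and short curves, without pleated surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minsky proved that if two curves of bounded length in a Kleinian surface group have distant projections to a subsurface, then the boundary of that subsurface is short. He deduced a necessary condition for bounded geometry in terms of end invariants. We give an elementary proof of both theorems, allowing punctures, annular subsurfaces and accidental parabolics. Thurston's theorems on uniform injectivity and efficiency of pleated surfaces are replaced by a lemma about broken geodesics.

## 1 Introduction

Short geodesics in a hyperbolic 3-manifold homotopy equivalent to a surface can be detected by subsurface projections. This was discovered by Minsky [Mi], as an early step toward the Ending Lamination Theorem. The purpose of this paper is to derive his results from classical facts about surfaces and hyperbolic space.

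### Statements of results

Let $S$ be an oriented surface of finite type with $\chi(S)<0$. A representation $\rho:\pi_1(S)\to\mathrm{PSL}_2(\mathbf C)$ is a *Kleinian surface group* if it is discrete and faithful and takes loops around punctures to parabolics. Write $\ell_\rho$ for translation length, summed over the components of a multicurve. Let $\mathcal C_0(\rho,L)$ be the set of simple closed curves with $\ell_\rho\le L$. Subsurfaces $Y$ are always connected, proper and essential, and are not three-holed spheres. They may be annuli.

**Theorem A** (Minsky). *Let $\rho$ be a Kleinian surface group with end invariants $\nu_\pm$. Suppose the lengths of closed geodesics in its quotient manifold have a positive lower bound. Then $d_Y(\nu_+,\nu_-)$ is bounded as $Y$ ranges over the subsurfaces having a non-parabolic boundary component.*

This follows quickly from the uniform statement below.

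**Theorem B** (Minsky). *For all $\epsilon,L>0$ there is $K=K(S,\epsilon,L)$ such that every Kleinian surface group $\rho$ and every subsurface $Y\subset S$ satisfy*
$$\operatorname{diam}_Y(\mathcal C_0(\rho,L))\ge K\quad\Longrightarrow\quad\ell_\rho(\partial Y)\le\epsilon .$$

### Earlier work and the idea of the proof

Given a curve $\gamma$ of bounded length, the proof in [Mi] constructs a surface pleated along $\partial Y$ on which $\gamma\cap Y$ is under control. This requires a relative version of Thurston's efficiency theorem, which rests on his uniform injectivity theorem. Uniform injectivity is used again to compare two such surfaces, and both steps are repeated for annuli.

Viaggi [V] obtained explicit estimates for closed $S$ and non-annular $Y$. He avoids uniform injectivity by proving an effective efficiency theorem, and combines it with hyperbolic Dehn filling. We do not pursue explicit constants. See also Bowditch [Bow] for another approach to the related a priori length bounds.

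Our proof needs no efficiency estimate. Suppose a component $\alpha$ of $\partial Y$ is not short, and fix one point $p$ on its axis. We join two curves $\gamma_0,\gamma_1$ of bounded length by a family of surfaces, each made of boundedly many geodesic triangles. These surfaces may fold arbitrarily and satisfy no curvature bound. We show that each carries a curve of bounded length which either projects to $Y$ near $\gamma_0$ or $\gamma_1$, or is represented by a bounded loop at $p$. There are boundedly many curves of the second kind, so connectedness of the family bounds $d_Y(\gamma_0,\gamma_1)$.

The new step is this alternative, which comes from Lemmas 2.3 and 4.1. The closing combination of counting and connectedness is Minsky's [Mi, Lemma 4.2]; a recent use of it is in Huang–Taylor [HT]. Interpolation between triangulated surfaces by flips is due to Thurston [Th] and Canary [Ca], and the surgery in Lemma 2.1 goes back to Lickorish [Li].

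### Outline of the paper

Section 2 contains the surface topology. Section 3 collects three facts about $\mathbf H^3$ and constructs the surfaces. Theorem B is proved in Section 4 and Theorem A in Section 5.

Beyond basic surface topology and uniformization, the proof of Theorem B quotes the Margulis lemma, the collar lemma, Bers' pants decompositions, the Vogt–Fricke theorem on traces, and the connectivity of triangulations under flips. Each is stated where it is used.

## 2 Curves and subsurface projections

A *curve* is an essential, nonperipheral simple closed curve. Two curves *cross* if their geometric intersection number $i(\cdot,\cdot)$ is positive. Lifts to $\widetilde S$ are *linked* if their endpoints alternate on the circle at infinity. Linked lifts meet, whatever representatives are chosen. For representatives in minimal position, lifts that meet are linked.

For non-annular $Y$, let $\mathcal C'(Y)$ be the graph of essential arcs and curves in $Y$, with edges for disjointness. The projection $\pi_Y(P)$ of a multicurve $P$ is the set of components of $P\cap Y$ in minimal position.

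For an annulus $Y$, the vertices are the arcs crossing the compactified annular cover, up to homotopy rel endpoints, and $\pi_Y(P)$ consists of the lifts of $P$ that cross this cover. The distance between distinct vertices is one more than their intersection number [MM, §2.4].

We say that $P$ *cuts* $Y$ if $\pi_Y(P)\neq\emptyset$. This holds whenever $P$ crosses $\partial Y$. We write $\operatorname{diam}_Y$ for the diameter of a union of projections, and $d_Y(P,P')=\operatorname{diam}(\pi_Y(P)\cup\pi_Y(P'))$. The distances in [Mi], which are defined using barycenters, exceed these by at most 2.

Throughout this section, $\alpha$ is a curve of $\partial Y$, $\tilde\alpha$ is a lift of it, and $a$ generates the stabilizer of $\tilde\alpha$.

### Surgery

**Lemma 2.1.** *If $\gamma$ cuts $Y$, there is a sequence of curves from $\gamma$ to $\alpha$ in which consecutive terms intersect at most twice, and every term $\beta\ne\alpha$ cuts $Y$ and has $d_Y(\beta,\gamma)\le4$.*

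*Proof.* If $i(\gamma,\alpha)\le2$, take the sequence $\gamma,\alpha$. Otherwise put $\gamma$ in minimal position with $\partial Y$. In a thin collar $\alpha\times[-1,1]$, choose a rectangle $Q=J\times[-1,1]$, with $J$ an arc of $\alpha$, that contains the intersection of $\gamma$ with the collar.

Call a simple closed curve *derived* if it consists of some components of $\gamma\setminus Q$ together with *strands*, that is, straight segments crossing $Q$ from bottom to top. We may assume that $\gamma$ is derived. A derived curve has no bigon with $\partial Y$, because its arcs in the complement of $\partial Y$ are isotopic to arcs of $\gamma$. In particular it crosses $\alpha$.

Suppose a derived curve $\beta$ has at least three strands. Orient it and take three adjacent strands. Two of them point the same way, and deleting these two leaves two arcs of $\beta$. Keep the arc that does not contain the third strand, and close it up with a new strand. The result is a derived curve with fewer strands. It intersects $\beta$ at most twice: once on the third strand, and once when the shared arc is pushed off. Starting from $\gamma$, repeat this until at most two strands remain, and then append $\alpha$.

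It remains to bound $d_Y(\beta,\gamma)$ for derived $\beta$. If $Y$ is not an annulus, then $\pi_Y(\beta)\subset\pi_Y(\gamma)$.

If $Y$ is an annulus, lift $Q$ to a rectangle $\widetilde Q$ on $\tilde\alpha$, and let $\tilde\beta,\tilde\gamma$ be any lifts through $\widetilde Q$. On leaving $\widetilde Q$ in either direction, $\tilde\beta$ follows some lift $\tilde\gamma'$ of $\gamma$ until both cross the same next lift of $\alpha$. The interval at infinity behind that lift is disjoint from its translates under $\langle a\rangle$. So this endpoint of $\tilde\beta$ lies between the corresponding endpoints of $a^{-1}\tilde\gamma'$ and $a\tilde\gamma'$, and hence between those of $a^{-2}\tilde\gamma$ and $a^2\tilde\gamma$. Thus $\tilde\beta$ is linked with at most three of the lifts $a^k\tilde\gamma$, and $d_Y(\beta,\gamma)\le 4$. ∎

### Following $\alpha$ across a multicurve

Let $P$ be a multicurve with $n=i(\alpha,P)>0$. The lifts of its components that are linked with $\tilde\alpha$ form a sequence $(c_j)_{j\in\mathbf Z}$, ordered by separation, with $ac_j=c_{j+n}$.

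A lift $\tilde\beta$ of another curve crossing $P$ has its own such sequence, and a generator $b$ of its stabilizer shifts that sequence by $m=i(\beta,P)$. The terms common to the two sequences are consecutive in each, since a lift that separates two common terms is itself common.

**Lemma 2.2.** *If $Y$ is an annulus and $\beta$ crosses $\alpha$, then $d_Y(\beta,P)\le3+m/n$.*

*Proof.* Let $\tilde\beta$ be linked with $\tilde\alpha$. Suppose the two sequences share $n+m+2$ terms, say $c_0,\dots,c_{n+m+1}$. After inverting $b$ if necessary,
$$ab\,c_j=c_{j+n+m}=ba\,c_j\qquad(j=0,1).$$
An element preserving both $c_0$ and $c_1$ is trivial, so $a$ and $b$ commute. This is impossible, since $\tilde\alpha$ and $\tilde\beta$ are linked.

Therefore, if $\tilde\beta$ is linked with $q$ members of one $\langle a\rangle$-orbit of the $c_j$, then $(q-1)n+1\le n+m+1$. This gives $1+q\le3+m/n$. ∎

We will need the familiar fact that there is a function $D$, depending only on $S$, such that curves cutting any $Y$ satisfy
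$$i(\delta,\delta')\le k\quad\Longrightarrow\quad d_Y(\delta,\delta')\le D(k).\tag{2.1}$$
For annuli this follows from Lemma 2.2. For other $Y$ it holds because $\mathcal C'(Y)$ is connected and has, up to homeomorphism, finitely many pairs of vertices intersecting at most $k$ times.

Call an interval $I\subset\mathbf Z$ a *$\beta$-block* if it has at most $i(\beta,P)$ elements and a single lift of $\beta$ is linked with $c_j$ for every $j\in I$.

**Lemma 2.3.** *Suppose that $\beta=\alpha$, or that $\beta$ cuts $Y$ and $d_Y(\beta,P)\ge4$. Then some interval of $n$ consecutive integers can be partitioned into at most $6|\chi(S)|$ $\beta$-blocks.*

*Proof.* If $\beta=\alpha$, one block suffices. One block also suffices if $Y$ is an annulus and $d_Y(\beta,P)\ge4$. Indeed, some lift of $\beta$ is then linked with both $c_j$ and $c_{j+n}$ for some $j$, and Lemma 2.2 gives $m\ge n$.

In the remaining case, put $\beta$, $P$ and $\partial Y$ pairwise in minimal position, without triple points. The arcs of $P\cap Y$ fall into at most $3|\chi(S)|$ isotopy classes. Enclose these classes in disjoint rectangles, with top and bottom on $\partial Y$ and with the arcs running vertically. The horizontal sides lying on $\alpha$ divide $\alpha\cap P$ into at most $6|\chi(S)|$ groups of consecutive points.

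In each rectangle, some subarc of $\beta$ joins the left side to the right. Otherwise an arc from top to bottom would miss $\beta$. That arc would be within distance 1 of every vertex of $\pi_Y(\beta)\cup\pi_Y(P)$, giving $d_Y(\beta,P)\le2$.

Such a subarc of $\beta$ meets all the arcs of $P$ in its rectangle, so there are at most $i(\beta,P)$ of them. Lifting the rectangles along one period of $\tilde\alpha$ shows that each group gives a $\beta$-block. ∎

## 3 Surfaces of bounded area

Fix a Kleinian surface group $\rho$. We let $\Gamma=\pi_1(S)$ act on $\mathbf H^3$ through $\rho$, and put $N=\mathbf H^3/\Gamma$. No constant in this section or the next depends on $\rho$ or $Y$.

### Three facts about hyperbolic space

Each nontrivial element of $\Gamma$ lies in a unique maximal cyclic subgroup, and this subgroup is its own normalizer. Its two generators are called *primitive*. Curves are represented by primitive elements.

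**Lemma 3.1.** *For each $R$ there is $M(R)$ such that, for any $x\in\mathbf H^3$, at most $M(R)$ primitive elements of $\Gamma$ move $x$ by at most $R$.*

*Proof.* The Margulis lemma gives a universal $\mu>0$ such that the elements of $\Gamma$ moving $x$ by less than $\mu$ generate a virtually abelian group. In $\pi_1(S)$ such a group is cyclic.

The set $G$ of isometries moving $x$ by at most $R$ is compact. Cover it by $M=M(R)\ge2$ sets so small that, for $g,g'$ in the same set, $g^{-1}g'$ moves each point of the closed $R$-ball about $x$ by less than $\mu$.

If $|G\cap\Gamma|\le M$ we are done. Otherwise some nontrivial $u\in\Gamma$ moves each point of this ball by less than $\mu$. For any $h\in G\cap\Gamma$, both $u$ and $h^{-1}uh$ then move $x$ by less than $\mu$. So $h$ normalizes, and hence belongs to, the maximal cyclic subgroup containing $u$. That subgroup has only two primitive elements. ∎

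**Lemma 3.2.** *Let $a$ be loxodromic with translation length at least $\epsilon$. Let $\Lambda$ be an $a$-periodic broken geodesic with at most $k$ segments per period. Then every point $p$ of the axis of $a$ lies within a distance $r(k,\epsilon)$ of $\Lambda$.*

*Proof.* A geodesic segment at distance $d>0$ from the axis projects orthogonally to an interval of length at most $\pi/\sinh d$. To see this, let $u$ be the hyperbolic sine of the distance to the axis. Along the segment $u''\ge u$, so $u\ge\sinh d\cosh s$, where $s$ is arclength from the closest point. Projection multiplies lengths by at most $1/u$, and $\int_{\mathbf R} ds/\cosh s=\pi$.

Now $\Lambda$ projects onto the axis. It therefore has a subpath, no longer than one period, whose projection is exactly an interval of length $\epsilon$ starting at $p$. This subpath has at most $k+1$ segments, so one of them has projection of length at least $\epsilon/(k+1)$. We may take $r=\epsilon+\operatorname{arcsinh}(\pi(k+1)/\epsilon)$. ∎

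**Lemma 3.3.** *If $g,h\in\Gamma$ do not commute and $g,h,gh$ have translation lengths at most $B$, then some point of $\mathbf H^3$ is moved at most $B_1(B)$ by both $g$ and $h$.*

*Proof.* Lift $g,h$ to $\mathrm{SL}_2(\mathbf C)$. They generate a nonsolvable group, so the pair is irreducible. The Vogt–Fricke theorem [G] says that an irreducible pair is determined up to conjugacy by the traces $x,y,z$ of $g,h,gh$. So our pair is conjugate to
$$\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad\begin{pmatrix}0&\xi\\-\xi^{-1}&y\end{pmatrix},\qquad\text{where }\xi+\xi^{-1}=z .$$
Since $|x|,|y|,|z|\le2\cosh(B/2)$, all the entries are bounded in terms of $B$. ∎

### Short curves

Call $f:S\to N$ *admissible* if it is piecewise smooth, induces $\rho$, and near each puncture is a smooth immersion inducing a hyperbolic cusp metric. Let $\tilde f:\widetilde S\to\mathbf H^3$ be its equivariant lift. The *$f$-length* of a particular loop in $S$ is the length of its composition with $f$. Area is likewise counted with multiplicity.

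**Lemma 3.4.** *Let $f$ be admissible.*

1. *If curves $\delta,\delta'$ have $f$-length at most $B$, then $i(\delta,\delta')\le M(3B)$.*
2. *If $f$ has area at most $A$ and $\alpha$ is a curve with $\ell_\rho(\alpha)\ge\epsilon$, then there is a pants decomposition crossing $\alpha$ whose components have $f$-length at most $B_0(S,A,\epsilon)$.*

*Proof.* (1) Take one period of a lift of $\delta$, starting at a point $x$. It meets at least $i(\delta,\delta')$ distinct lifts of $\delta'$. Their stabilizers are generated by distinct primitive elements, each moving $\tilde f(x)$ by at most $3B$. Apply Lemma 3.1.

(2) Choose a smooth Riemannian metric $\sigma$ on $S$ that makes $f$ 1-Lipschitz, equals the pullback metric near the punctures, and has area at most $A+1$. To obtain one, add a small positive form to the pullback on a compact set, and interpolate to a fixed large metric on a very thin neighborhood of the creases. Let $X$ be the complete finite-area hyperbolic metric conformal to $\sigma$.

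By the collar lemma [Bu, Ch. 4], disjoint simple closed geodesics of $X$ have disjoint collars. The collar of a geodesic of length $l$ has conformal modulus $\kappa(l)>0$, where $\kappa$ is decreasing and $\kappa(l)\to\infty$ as $l\to0$. View the collar as a flat cylinder. By the Cauchy–Schwarz inequality, one of its circles has $\sigma$-length at most
$$\sqrt{(A+1)/\kappa(l)}.\tag{3.1}$$
Every representative of $\alpha$ has $\sigma$-length at least $\epsilon$. So (3.1) gives a positive lower bound for $\ell_X(\alpha)$ in terms of $A$ and $\epsilon$.

By Bers' theorem [Bu, Ch. 5], $X$ has a pants decomposition with lengths bounded in terms of $S$. If it contains $\alpha$, replace $\alpha$ by a shortest curve that crosses $\alpha$ and misses the other pants curves. The new curve has bounded length: up to Dehn twists in $\alpha$, the Fenchel–Nielsen parameters of the one-holed torus or four-holed sphere around $\alpha$ lie in a compact set, where we allow boundary length zero.

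The decomposition now crosses $\alpha$. Apply (3.1) to each of its curves. ∎

### Interpolation

Say that $f$ *straightens* a curve $\beta$ if some simple representative of $\beta$ is a union of two arcs, each mapped monotonically to a geodesic segment or to a point. There is no condition on the angles at the two corners.

**Lemma 3.5.** *Let $\beta_0,\dots,\beta_s$ be curves with $s\ge1$ and $i(\beta_j,\beta_{j+1})\le2$. There is a family of admissible maps $f_t$, $t\in[0,1]$, of area at most $A(S)$, such that:*

1. *each $f_t$ straightens some $\beta_j$;*
2. *the $f_t$-length of each piecewise smooth loop is continuous in $t$;*
3. *$\beta_0$ has a simple representative of $f_0$-length at most $\ell_\rho(\beta_0)+1$, and likewise for $\beta_s$ and $f_1$.*

*Proof.* **Triangulations.** Remove a punctured disk around each puncture to obtain a compact surface $S_0$. Take as vertices two interior points $v,w$ and one point on each boundary circle. In a triangulation we allow edges or vertices of a triangle to be identified. A *flip* replaces one diagonal of a quadrilateral by the other. Any two triangulations of a compact surface with the same vertices are related, up to isotopy, by flips [Ha].

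Represent $\beta_0$ by a curve through $v$ and $w$. Inductively, arrange for $\beta_{j+1}$ to meet $\beta_j$ in exactly two points, adding tangencies if necessary, and slide these points along $\beta_j$ to $v$ and $w$. After isotopic duplicates are identified, the four resulting arcs extend to a triangulation $T_j$.

Both $T_{j-1}$ and $T_j$ contain $\beta_j$, so we can join them by flips in the surface cut along $\beta_j$. This gives a sequence of flips from $T_0$ to $T_{s-1}$, each of which leaves the two edges of some $\beta_j$ in place.

**Straight maps.** Regard $\mathbf H^3$ as the hyperboloid inside the future cone of $\mathbf R^{3,1}$. This cone is convex, and $\Gamma$ acts on it linearly. Give the triangles of $T_0$ affine coordinates that agree along edges. Any equivariant map from the lifted vertices to $\mathbf H^3$ extends affinely over the triangles to a map $F$ into the cone.

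Radial projection of $F$ gives a map $f:S_0\to N$ that sends edges monotonically to geodesic segments or points. On each triangle its lift is either degenerate or a homeomorphism onto a geodesic triangle, so the area there is at most $\pi$.

Fix the images of the boundary vertices once and for all. Extend $f$ over each punctured disk by coning its boundary edge to the corresponding parabolic fixed point. This adds a totally geodesic cusp of area at most $\pi$, which will stay fixed.

To define $f_0$, take consecutive vertices $\tilde v,\tilde w$ on a lift of $\beta_0$ with stabilizer $\langle b\rangle$. Send both to a point $x$ with $d(x,bx)\le\ell_\rho(\beta_0)+1$.

**The homotopy.** For each flip in turn, identify its quadrilateral with a square, affinely on the two old triangles. Use the square to give coordinates to the two new triangles. Let $F,F'$ be the affine extensions before and after the flip, and radially project
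$$(1-t)F+tF'.$$
These maps are affine on each quarter of the square and unchanged outside its interior. After the last flip, use the same linear interpolation to move the images of $v,w$ to a position that gives (3) for $\beta_s$.

At every moment the map is made of a number of triangles bounded in terms of $S$, which bounds the area. Property (1) holds by construction, and (2) follows from the interpolation formula by dominated convergence. ∎

## 4 The proof of Theorem B

The proof rests on one lemma. We state it, deduce the theorem, and then prove it.

**Lemma 4.1.** *Given $\epsilon,B>0$, there is $R=R(S,\epsilon,B)$ with the following property. Let $\alpha$ be a component of $\partial Y$ with $\ell_\rho(\alpha)\ge\epsilon$, and let $p$ lie on the axis of an element $a$ representing $\alpha$. Let $f$ be an admissible map that straightens $\beta$. Let $P$ be a pants decomposition crossing $\alpha$ whose components have $f$-length at most $B$.*

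*Suppose that $\beta=\alpha$, or that $\beta$ cuts $Y$ and $d_Y(\beta,P)\ge4$. Then some component of $P$ that crosses $\alpha$ is represented by an element moving $p$ by at most $R$.*

### Deducing the theorem

Suppose $\ell_\rho(\partial Y)>\epsilon$. The number of components of $\partial Y$ is bounded in terms of $S$, so one component $\alpha$ has $\ell_\rho(\alpha)\ge\epsilon'$, where $\epsilon'=\epsilon'(S,\epsilon)>0$. Fix a point $p$ on an axis of $\alpha$. Let $\gamma_0,\gamma_1\in\mathcal C_0(\rho,L)$ cut $Y$. We must bound $d_Y(\gamma_0,\gamma_1)$ in terms of $S,\epsilon,L$.

Apply Lemma 2.1 twice to get a sequence of curves from $\gamma_0$ through $\alpha$ to $\gamma_1$. Let $f_t$ be the family that Lemma 3.5 gives for this sequence. Set
$$B=\max\{L+1,\ B_0(S,A(S),\epsilon')\}+1,\qquad R=R(S,\epsilon',B).$$
Let $Z$ consist of $\gamma_0$, $\gamma_1$, and all curves that cross $\alpha$ and are represented by an element moving $p$ by at most $R$. By Lemma 3.1, $|Z|\le M(R)+2$.

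For $\zeta\in Z$, let $U_\zeta$ be the set of $t\in[0,1]$ for which some curve $\delta$ cutting $Y$ has $f_t$-length less than $B$ and satisfies $d_Y(\delta,\zeta)\le7$. By Lemma 3.5 these sets are open, with $0\in U_{\gamma_0}$ and $1\in U_{\gamma_1}$.

They also cover $[0,1]$. Given $t$, let $\beta$ be a term of the sequence that $f_t$ straightens, and let $P$ be given by Lemma 3.4(2). There are two cases.

- If $\beta=\alpha$ or $d_Y(\beta,P)\ge4$, then Lemma 4.1 gives a component $\delta$ of $P$ that belongs to $Z$. So $t\in U_\delta$.
- Otherwise $d_Y(\beta,P)\le3$, and $d_Y(\beta,\gamma_i)\le4$ for $i=0$ or $1$. Any component of $P$ crossing $\alpha$ then shows that $t\in U_{\gamma_i}$.

If $U_\zeta$ meets $U_{\zeta'}$, then Lemma 3.4(1) and (2.1) give $d_Y(\zeta,\zeta')\le14+D(M(3B))$. Since $[0,1]$ is connected, a chain of at most $|Z|$ successively overlapping sets joins $U_{\gamma_0}$ to $U_{\gamma_1}$. Hence
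$$d_Y(\gamma_0,\gamma_1)\le\bigl(M(R)+1\bigr)\bigl(14+D(M(3B))\bigr).$$
Theorem B holds for any $K$ larger than this number. ∎

### The proof of Lemma 4.1

Let $(c_j)$ be the lifts of $P$ linked with $\tilde\alpha$, as in Section 2, so that $ac_j=c_{j+n}$. Let $g_j$ generate the stabilizer of $c_j$. Put $B'=\max\{B,3B_1(B)\}$ and
$$C_j=\{x\in\mathbf H^3: d(x,g_jx)\le B'\}.$$
Displacement functions are convex, so $C_j$ is convex. Also $\tilde f(c_j)\subset C_j$ and $aC_j=C_{j+n}$. It suffices to show that $p$ is a bounded distance from some $C_j$.

**Step 1: $C_j$ meets $C_{j+1}$.** The lines $c_j$ and $c_{j+1}$ are joined by a lift of a simple essential arc in a pair of pants, namely a piece of $\alpha$ in minimal position with $P$. Such an arc either joins two different boundary circles, or leaves one circle, goes once around a second, and returns.

The group of the lifted pair of pants therefore has generators $g,h$, with $g,h,gh$ representing its three boundary curves or punctures, such that up to inversion
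$$g_j=g,\qquad g_{j+1}\in\{h,\ hgh^{-1},\ h^{-1}gh\}.$$
Each of $g,h,gh$ has translation length at most $B$. The point given by Lemma 3.3 lies in $C_j\cap C_{j+1}$.

**Step 2: a broken geodesic through the $C_j$.** By Lemma 2.3, one period of indices splits into at most $6|\chi(S)|$ $\beta$-blocks. Let $\{k,\dots,l\}$ be one of them. Let $\tilde\beta$ be a lift of the straightened representative of $\beta$ that is linked with $c_k,\dots,c_l$, and pick $x_k\in\tilde\beta\cap c_k$.

The block has at most $i(\beta,P)$ elements, so one generator $b$ of the stabilizer of $\tilde\beta$ carries $c_k$ beyond $c_l$. The arc of $\tilde\beta$ from $x_k$ to $bx_k$ therefore meets all of $c_k,\dots,c_l$. Its first meeting points $x_k,\dots,x_l$ occur in that order. Put $y_j=\tilde f(x_j)\in C_j$.

This arc covers $\beta$ once, so its image under $\tilde f$ consists of at most three geodesic segments, each traversed monotonically. After merging consecutive pieces that lie along the same segment, the broken geodesic through $y_k,\dots,y_l$ has at most five segments.

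Do this for each block, and extend by $y_{j+n}=ay_j$. Counting one more segment from each block to the next, we find that
$$\Lambda=\bigcup_{j\in\mathbf Z}[y_j,y_{j+1}]$$
is an $a$-periodic broken geodesic with at most $36|\chi(S)|$ segments per period.

**Step 3: conclusion.** By Lemma 3.2, $p$ is within $r=r(36|\chi(S)|,\epsilon)$ of some $[y_j,y_{j+1}]$. Choose $z\in C_j\cap C_{j+1}$. By convexity, $[y_j,z]\subset C_j$ and $[z,y_{j+1}]\subset C_{j+1}$. Triangles in $\mathbf H^3$ are 1-thin, so $p$ is within $r+1$ of $C_j\cup C_{j+1}$. Thus $g_j$ or $g_{j+1}$ moves $p$ by at most $R=B'+2r+2$. ∎

## 5 The proof of Theorem A

We follow the deduction in [Mi, §5]. Each end invariant $\nu=\nu_\pm$ consists of a geodesic lamination $\nu^G$ and a finite-type conformal structure $\nu^T$ on a possibly disconnected region $W\subseteq S$. Either part may be empty, and the boundary curves of $W$ are closed leaves of $\nu^G$.

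The projection $\pi_Y(\nu)$ has two kinds of vertices. The first are the curves and proper arcs determined by leaves of $\nu^G$, defined as for multicurves. The second are the projections of the $\nu^T$-shortest curves of $W$ among those cutting $Y$, where boundary curves count as having length zero.

We use three standard properties of end invariants.

1. Closed leaves of $\nu^G$ are parabolic.
2. Curves in $W$ satisfy Bers' inequality $\ell_\rho\le2\ell_{\nu^T}$ [Be].
3. There is $L_0$ such that each component of $\nu^G$ other than a closed leaf is contained in a Hausdorff limit of curves of $\mathcal C_0(\rho,L_0)$ [Th, Bon].

For each end, fix a finite collection consisting of the boundary curves of $W$ and curves filling each component of $W$ that is not a pair of pants. If any curve of $W$ cuts $Y$, then a member of this collection does. So the shortest curves used to define $\pi_Y(\nu_\pm)$ have $\nu^T_\pm$-length at most some $L_1$ independent of $Y$. Put $L=\max\{L_0,2L_1\}$.

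We claim that every vertex of $\pi_Y(\nu_\pm)$ is within distance 2 of $\pi_Y(\mathcal C_0(\rho,L))$. For vertices coming from closed curves this follows from (1) and (2). For any other leaf, approximate it using (3). If $Y$ is not an annulus, a close enough approximating curve contains an arc parallel to the given arc of the leaf. If $Y$ is an annulus, such a curve has a lift crossing the annular cover that meets the given lift of the leaf at most once. This proves the claim.

Now choose $\epsilon>0$ smaller than the length of every closed geodesic in $N$. If $Y$ has a non-parabolic boundary component, then $\ell_\rho(\partial Y)>\epsilon$. Theorem B gives
$$d_Y(\nu_+,\nu_-)\le K(S,\epsilon,L)+4,$$
and the right side does not depend on $Y$. ∎
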